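\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Lim}{Lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
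\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Index pairing for pseudolocal Fredholm modules]
{The Alexander--Spanier index pairing for pseudolocal Fredholm modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorokhovsky and Moscovici expressed the Chern character of an elliptic
pseudodifferential operator by traces of Helton--Howe type attached to
Alexander--Spanier cocycles. We extend their formulas to Fredholm modules over
arbitrary compact metric spaces, with no symbol calculus and no finite
summability, and find the exact off-diagonal condition that is needed.
In each positive degree, the formula holds for all modules with off-diagonal
blocks in an operator ideal $\cI$, whenever the trace exists, if and only if
$\cI$ does not contain $\diag(k^{-1/2})$. On a closed manifold of dimension $m$
we also prove the Helton--Howe formula for arbitrary smooth functions and every
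$(m+2)$-summable module with $\frac{m+2}{2}$-summable double commutators.
This pair of exponents cannot be raised.
\end{abstract}

\maketitle

\section{Introduction}

Helton and Howe~\cite{HH} discovered that the antisymmetrized product of $2q$
Toeplitz operators on $S^{2q-1}$ is of trace class, and that its trace is the
integral of a differential form. Connes~\cite{Co} related such traces to the top
component of his Chern character in $K$-homology. The lower components can be
reached with Alexander--Spanier cocycles, which entered index theory
in~\cite{CM} and led to local formulas for topological Pontryagin classes
in~\cite{CST,MW}.

Gorokhovsky and Moscovici~\cite{GM} brought these two lines together. Let
$\phi=\sum f_0\otimes\dots\otimes f_n$ be a totally antisymmetric
Alexander--Spanier cocycle on a closed manifold. For $n$ odd let $x=P$ be the
positive spectral projection of a selfadjoint elliptic operator, and put
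$T_f=PfP$. For $n$ even let $x=U$ be an invertible elliptic operator, and put
$T_f=f-U^{-1}fU$. Theorems 3.1 and 3.2 of~\cite{GM} assert that
\begin{equation}\label{GM}
\Tr\Big(\sum T_{f_0}\cdots T_{f_n}\Big)=c_n\langle\ch x,[\phi]\rangle ,
\end{equation}
with an explicit constant $c_n$ and with $\ch x$ written in Atiyah--Singer form.
The proof uses complete symbols, the Wodzicki residue and asymptotic calculus.

The statement \eqref{GM} needs none of these. It makes sense for any Fredholm
module over any compact metric space, as soon as the operator on the left is of
trace class. The aim of this paper is to decide when it is true. It is false in
this generality, and we measure what is needed by the off-diagonal blocks
$1_Ex1_{E'}$, where $E,E'$ are disjoint closed sets. Our main result,
Theorem~\ref{main}, says that \emph{in each degree $n\ge1$, formula \eqref{GM}
holds for all modules with off-diagonal blocks in an ideal $\cI$ exactly when
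$\diag(k^{-1/2})\notin\cI$}. The cocycles may have bounded Borel entries. Thus
singular values $o(k^{-1/2})$ suffice, and $O(k^{-1/2})$ do not. Among the
Schatten ideals the last admissible one is $\cL^2$, even for continuous
cocycles. If the blocks are of trace class, for example if the Schwartz kernel
is smooth off the diagonal, the trace in \eqref{GM} always exists.

In the top degree $n=m=\dim M$ one wants the formula for arbitrary smooth
functions $f_0,\dots,f_m$. This is proved in~\cite{GM} for classical
pseudodifferential operators, and it follows from~\cite{Co} for
$(m+1)$-summable modules. The Szeg\H{o} projection of Helton and Howe belongs to
neither class when $m>1$; for it, and for the weighted Bergman spaces of the
ball~\cite{TWZ}, the formula rests on an additional cancellation.
Theorem~\ref{top} derives this cancellation from Hochschild homology and reaches
$(m+2)$-summable modules.

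The closest earlier work on the homological side concerns Roe's character of
locally trace class operators of finite propagation~\cite{Roe}. Ludewig and
Thiang~\cite{LT} prove integrality of its pairing with partitions by excision
in algebraic $K$-theory. Engel and Ludewig~\cite{EL} and Bunke~\cite{Bu} study
its relation to the Chern character of a corona. The trace class case of our
theorem is akin to those results, and we too use algebraic $K$-theory, through
the comparison theorem of Corti\~nas and Thom~\cite{CT}. The combination of
Mayer--Vietoris sequences with an Eilenberg swindle comes from controlled
topology~\cite{PW,HR}. The harmonic sequence is known to be the obstruction to
extending the trace to a larger ideal~\cite{DFWW}, and its square root appears
here because a closed loop which leaves a neighborhood must also return to it.
The approximate units of \S\ref{sec-top} are Voiculescu's~\cite{Vo}.

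\section{Higher analytic indices of pseudolocal cycles}

\subsection{Ideals and traces}

Hilbert spaces are separable. An \emph{operator ideal} is a nonzero proper
two-sided ideal of $B(\ell^2)$. Membership depends only on singular values, so
it makes sense for operators between any two Hilbert spaces. We write $\cK$ for
the compact operators, $\cL^p$ for the Schatten ideals, $\sigma_N(T)$ for the sum
of the $N$ largest singular values of $T$, and
\[
s(t,T)=\inf\{\|T-R\| : \operatorname{rank}R\le t\},\qquad t\ge0 .
\]
For a strictly increasing sequence $\nu=(N_j)$ of positive integers and $a>0$, set
\begin{align*}
\cI_{\nu,a}&=\{T\in\cK : N_j^a\,s(\epsilon N_j,T)\to0
   \text{ for every }\epsilon>0\},\\
\cM_\nu&=\{T\in\cK : \sigma_{N_j^2}(T)/N_j\to0\},
\end{align*}
and let $\nu^2=(N_j^2)$. The Ky Fan inequalities show that $\cI_{\nu,a}$ is an
operator ideal containing $\cL^{1/a}$, that
$\cI_{\nu,a}\cI_{\nu,a'}\subset\cI_{\nu,a+a'}$, and that $\cM_\nu$ is a Banach
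operator ideal with norm $\|T\|+\sup_j\sigma_{N_j^2}(T)/N_j$. Fix a linear
functional $\Lim$ on the space of all complex sequences which extends the limit.

\begin{lemma}\label{ideals}
\begin{enumerate}
\item If $\diag(k^{-1/2})\notin\cI$, every countable subset of $\cI$ lies in
some $\cI_{\nu,1/2}$.
\item The formula $\tau_\nu(A)=\Lim_j\sigma_{N_j}(A)$, $A\ge0$, defines a linear
functional on $\cI_{\nu,1}$ which equals $\Tr$ on $\cL^1$. One has
$\tau_\nu(AB)=\tau_\nu(BA)$ if $A,B\in\cI_{\nu,1/2}$, or if $A\in\cI_{\nu,1}$
and $B$ is bounded.
\item $\cI_{\nu,1}\subset\cM_\nu\subset\cI_{\nu^2,1/2}$, and
$\tau_\nu=\tau_{\nu^2}$ on $\cI_{\nu,2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $T_1,T_2,\ldots\in\cI$, let $R_j\in\cI$ be the direct sum of $j$ copies
of $T_1\oplus\dots\oplus T_j$. By hypothesis $\liminf_k k^{1/2}s(k,R_j)=0$.
Choose $N_j>N_{j-1}$ with $N_j^{1/2}s(N_j,R_j)<1/j$, and use that
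$s(N_j/j,T_l)\le s(N_j,R_j)$ for $l\le j$.

(2) For $A,B\ge0$ one has
$\sigma_N(A+B)\le\sigma_N(A)+\sigma_N(B)\le\sigma_{2N}(A+B)$. The outer terms
differ by at most $Ns(N,A+B)$, which tends to $0$ along $\nu$. So $\tau_\nu$ is
additive on the positive cone and extends linearly. The two commutation rules
follow from $\tau_\nu(A^*A)=\tau_\nu(AA^*)$ by polarization, and from unitary
invariance.

(3) Use $0\le\sigma_{N^2}(T)-\sigma_N(T)\le N^2s(N,T)$. Since
$\sigma_N(T)=o(N)$ for compact $T$, this gives the first inclusion, and it also
gives the equality of traces. The second inclusion follows from
$s(\epsilon N^2,T)\le\sigma_{N^2}(T)/(\epsilon N^2)$ for $0<\epsilon<1$.
\end{proof}

Call an operator ideal \emph{gauged} if it carries a function
$T\mapsto|T|\in[0,\infty)$, depending only on the singular values, such that
\begin{itemize}
\item[(G1)] $|ATB|\le|T|$ for contractions $A,B$;
\item[(G2)] $|(1-Q_k)T|\to0$ whenever the projections $Q_k$ increase to $1$;
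\item[(G3)] $\bigoplus_kT_k$ lies in the ideal whenever $\sum_k|T_k|<\infty$.
\end{itemize}
All of $\cK$, $\cM_\nu$ and $\cI_{\nu,a}$ are gauged. For the first two take the
norm. For the third take the subadditive function
\[
|T|=\inf\{\epsilon>\|T\| : N_j^a\,s(\epsilon N_j,T)\le\epsilon
\text{ for all }j\}.
\]
In (G2), large $j$ are controlled by $T$ itself and the remaining $j$ by norm
convergence. In (G3) for $\cI_{\nu,a}$, given $\eta>0$, a far enough tail $R$ of
the sum satisfies $N_j^as(\eta N_j,R)\le\eta$ for all $j$, while the sum of the
preceding terms is in the ideal.

\subsection{Local traces}

Let $X$ be a compact metric space. An \emph{$X$-module} is a Hilbert space with
a unital $*$-representation of $C(X)$, which we extend to bounded Borel
functions. A bounded operator $T$ between $X$-modules is
\emph{$\cI$-pseudolocal} if its \emph{off-diagonal blocks} $1_ET1_{E'}$, for
$E,E'$ closed and disjoint, belong to $\cI$. Products of such operators are
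$\cI$-pseudolocal: insert $1=1_O+1_{X\setminus O}$ between the factors, with
$O\supset E$ open and $\overline O\cap E'=\emptyset$. The $\cI$-pseudolocal
operators on $H$ thus form a unital $*$-algebra $\Psi_\cI(H)$, which contains the
bounded Borel functions. By Kasparov's lemma~\cite[\S5.4]{HR}, $\Psi_\cK(H)$ is
the commutant of $C(X)$ modulo $\cK$.

For $T\in\Psi_\cI(H)$ let $\sing T$ be the complement of the union of all open
$O$ with $1_OT1_O\in\cI^2$. For a function $f$ one has
$\sing f\subset\operatorname{supp}f$. If $O',O$ are open and
$\overline{O'}\subset O$, then
\[
1_{O'}ST1_{O'}\equiv1_{O'}(1_OS1_O)(1_OT1_O)1_{O'}\pmod{\cI^2},
\]
and therefore
\begin{equation}\label{sing}
\sing(ST)\subset\sing S\cap\sing T .
\end{equation}

Suppose that $\cI\subset\cI_{\nu,1/2}$ and $\sing T=\emptyset$. For any finite
Borel partition $\cP$ of small mesh, all the blocks $1_ET1_E$, $E\in\cP$, are in
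$\cI^2$. We define the \emph{local trace}
\[
\Tr^\nu(T)=\sum_{E\in\cP}\tau_\nu(1_ET1_E).
\]
By Lemma~\ref{ideals}(2) the sum is unchanged under refinement. So it is the same
for all partitions whose diagonal blocks lie in $\cI_{\nu,1}$, and it equals
$\Tr T$ if $T\in\cL^1$.

\begin{lemma}\label{trace}
If $S,T\in\Psi_\cI(H)$ and $\sing S\cap\sing T=\emptyset$, then
$\Tr^\nu(ST)=\Tr^\nu(TS)$.
\end{lemma}

\begin{proof}
Take $\cP$ of small mesh and $E,E'\in\cP$. If their closures are disjoint, both
$1_ES1_{E'}$ and $1_{E'}T1_E$ are in $\cI$. Otherwise $E\cup E'$ has small
diameter, so one of the two is in $\cI^2$. In either case Lemma~\ref{ideals}(2)
lets us exchange them under $\tau_\nu$. Now sum over $E,E'$.
\end{proof}

\subsection{Alexander--Spanier traces and higher indices}

Let $C^k(X)$ be the space of functions on $X^{k+1}$ which are finite sums
$\sum f_0\otimes\dots\otimes f_k$ with bounded Borel $f_j$, and let
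$C^k_\wedge(X)$ be the subspace of totally antisymmetric ones. The coboundary is
\[
\delta(f_0\otimes\dots\otimes f_k)=\sum_{j=0}^{k+1}(-1)^j
f_0\otimes\dots\otimes f_{j-1}\otimes1\otimes f_j\otimes\dots\otimes f_k .
\]
A cochain is \emph{locally zero} if it vanishes near the diagonal. By a
\emph{cocycle} we mean $\phi\in C^n_\wedge(X)$ with $\delta\phi$ locally zero.
It has a class $[\phi]$ in the Alexander--Spanier, or \v Cech, cohomology
$H^n(X)=H^n(X;\C)$. Throughout, $n\ge1$.

\begin{lemma}\label{AS}
Every class in $H^n(X)$ is represented by a cocycle. A cocycle with zero class
has the form $\delta\eta+\phi_0$, with $\eta\in C^{n-1}_\wedge(X)$ and
$\phi_0\in C^n_\wedge(X)$ locally zero.
\end{lemma}

\begin{proof}
Let $r\colon X\to X$ be a Borel map with finite range, uniformly close to the
identity. Then $r^*$ sends arbitrary functions on $X^{k+1}$ into $C^k(X)$. The
prism operator
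\[
h\phi(x_0,\dots,x_{k-1})=\sum_j(-1)^j\phi(x_0,\dots,x_j,rx_j,\dots,rx_{k-1})
\]
preserves $C^\bullet(X)$ and satisfies $\delta h+h\delta=r^*-1$. A given locally
zero function stays locally zero under $r^*$ and $h$ once $r$ is close enough to
the identity. This proves both claims without antisymmetry. Then apply
antisymmetrization, a chain map which induces the identity in cohomology.
\end{proof}

For $\psi=\sum g_0\otimes\dots\otimes g_k$ write
$\psi\{A_0,\dots,A_k\}=\sum A_0g_0A_1g_1\cdots A_kg_k$.

\begin{lemma}\label{cyclic}
Let $\psi\in C^k_\wedge(X)$ be locally zero and $A_j\in\Psi_\cI(H)$. Then
$T=\psi\{A_0,\dots,A_k\}$ belongs to $\cI$, and $\sing T=\emptyset$.
If $\cI\subset\cI_{\nu,1/2}$, then
\[
\Tr^\nu_\psi(A_0,\dots,A_k)=\Tr^\nu\psi\{A_0,\dots,A_k\}
\]
is a cyclic cochain on $\Psi_\cI(H)$. It vanishes when an argument equals $1$,
and $b\Tr^\nu_\psi=\Tr^\nu_{\delta\psi}$.
\end{lemma}

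\begin{proof}
Cut each variable by a Borel partition of small mesh. The part of $\psi$ on
$E_0\times\dots\times E_k$ vanishes if all consecutive closures meet. Hence
$\psi$ is a finite sum of elementary tensors, each having two consecutive
factors with disjoint supports. With \eqref{sing} this gives the first
assertions. It also shows that Lemma~\ref{trace} permits cyclic rotation of each
elementary term. Cyclicity now follows from antisymmetry, and the formula for
$b$ is a term by term comparison. Finally, $A_1=1$ produces the symmetric
expression $g_0g_1$, which antisymmetry kills.
\end{proof}

\begin{defn}
An \emph{odd $\cI$-cycle} on $X$ is an idempotent $x=P\in\Psi_\cI(H)$; we put
$T_f=PfP$. An \emph{even $\cI$-cycle} is an invertible operator
$x=U\colon H_0\to H_1$ between $X$-modules, with $U$ and $U^{-1}$
$\cI$-pseudolocal; we put $T_f=f-U^{-1}fU$. For
$\phi=\sum f_0\otimes\dots\otimes f_n\in C^n_\wedge(X)$, where $n$ always has
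the parity of $x$, set
\[
T_\phi=\sum T_{f_0}T_{f_1}\cdots T_{f_n}.
\]
\end{defn}

A cycle defines a class in $\widetilde K_n(X)$, by which we mean $K_1(X)$ for odd
$n$ and the kernel of the index map on $K_0(X)$ for even $n$. Cycles push
forward under continuous maps. For an even cycle we may assume $H_0=H_1$ when
convenient. Indeed, adding the identity of $(H_0\oplus H_1)^{\oplus\infty}$
makes the two modules isomorphic and only adds a zero summand to $T_f$.

\begin{prop}\label{identity}
For $n=2q-1$ and $n=2q$ respectively,
\[
T_\phi=\delta\phi\{P,\dots,P\}\,P,\qquad
T_\phi=(-1)^q\,\delta\phi\{U^{-1},U,\dots,U^{-1},U\}.
\]
\end{prop}

\begin{proof}
In the odd case the right side is $\sum_{j=0}^{2q}(-1)^jT_\phi$. In the even case
put $f'=U^{-1}fU$ and expand $\prod_j(f_j-f_j')$. By antisymmetry only the words
in which primed and unprimed factors alternate survive, so
\[
T_\phi=(-1)^q\sum(f_0f_1'f_2\cdots f_n-f_0'f_1f_2'\cdots f_n').
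\]
These come from the two extreme terms of $\delta\phi$. The other terms of
$\delta\phi$ contribute zero for the same reason.
\end{proof}

\begin{defn}
The \emph{higher analytic index} of an $\cI_{\nu,1/2}$-cycle $x$ with respect to
a cocycle $\phi$ is $\ind_\phi(x)=\Tr^\nu T_\phi$.
\end{defn}

By Lemma~\ref{cyclic} and Proposition~\ref{identity} this is defined. Up to a
constant depending on $n$, it is Connes' pairing~\cite{Co} of the cyclic cocycle
$\Tr^\nu_{\delta\phi}$ with the class of $x$ in the algebraic $K_0$ or $K_1$ of
$\Psi_{\cI_{\nu,1/2}}(H)$. It depends only on $[\phi]$: if $[\phi]=0$, then
$\Tr^\nu_{\delta\phi}=b\Tr^\nu_{\phi_0}$ with $\phi_0$ as in Lemma~\ref{AS}.

It is harder to see that it depends only on the $K$-homology class of $x$. No
bound is imposed on the blocks $1_Ex1_{E'}$ as $E$ approaches $E'$, so we have
no holomorphic functional calculus in $\Psi_\cI(H)$ with which to lift
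homotopies. We use algebraic $K$-theory instead.

\subsection{Homotopy $K$-theory of pseudolocal operators}

We need the following properties of Weibel's groups $KH_*$.
\begin{itemize}
\item[(K1)] Every extension of rings has a natural long exact sequence in $KH$.
The functor $KH$ commutes with filtered colimits, vanishes on nilpotent rings
and is matrix stable~\cite{We}. Consequently it is additive on orthogonal sums
of homomorphisms, and conjugation by an isometry of an ambient algebra acts
trivially on $KH_*$ of an ideal~\cite[\S\S2.2, 5.1]{Cor}.
\item[(K2)] For Banach operator ideals, $KH_*$ is naturally isomorphic to
topological $K$-theory~\cite{CT}. In particular the inclusion of such an ideal
into $\cK$ is a $KH$-isomorphism.
\item[(K3)] For a stable $C^*$-algebra, the natural maps from algebraic
$K$-theory to $KH_*$ and to $K^{\rm top}_*$ are isomorphisms~\cite{SW,Ros}.
\item[(K4)] The Chern character from algebraic $K$-theory to periodic cyclic
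homology factors naturally through $KH$~\cite[\S2]{CT}. Hence so does the pairing
with a cyclic cocycle.
\end{itemize}

\begin{lemma}\label{absorb}
Let $\Gamma\subset X$ be countable and dense. Every $X$-module $H$ admits an
isometry into the $X$-module $\ell^2(\Gamma\times\N)$ whose off-diagonal blocks
have finite rank.
\end{lemma}

\begin{proof}
Take a dense sequence $(\xi_l)$ in $H$ and successively finer finite Borel
partitions $\cP_j$ with mesh tending to $0$. Let $H_j$ be the span of the
$1_E\xi_l$ with $E\in\cP_j$ and $l\le j$. Both $H_j$ and $H_{j+1}\ominus H_j$ are
finite dimensional and invariant under $1_E$, $E\in\cP_j$. So $H$ has an
orthonormal basis $(e_k)$ with $e_k$ supported in a set $E_k$, where only
finitely many $E_k$ have diameter above any given $\epsilon>0$. Send $e_k$ to
the basis vector $(y_k,k)$, with $y_k\in\Gamma$ within $1/k$ of $E_k$.
\end{proof}

Let $\Delta$ be a standard simplex, $\Gamma$ its set of rational points, and
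$\bH=\ell^2(\Gamma\times\N)$. For a subcomplex $Z\subset\Delta$ put
\[
\cD_\cI(Z)=\{T\in\Psi_\cI(\bH) : 1_ET\in\cI
\text{ for all closed }E\subset\Delta\setminus Z\}.
\]
By pseudolocality it is equivalent to require $T1_E\in\cI$ for all such $E$.
So $\cD_\cI(Z)$ is a $*$-ideal of $\Psi_\cI(\bH)$, closed if $\cI=\cK$. One has
$\cD_\cI(\emptyset)=\cI$ and
\begin{equation}\label{MV}
\begin{split}
\cD_\cI(Z_1\cap Z_2)&=\cD_\cI(Z_1)\cap\cD_\cI(Z_2),\\
\cD_\cI(Z_1\cup Z_2)&=\cD_\cI(Z_1)+\cD_\cI(Z_2).
\end{split}
\end{equation}
For the first identity, a closed set missing $Z_1\cap Z_2$ is a union of two
closed sets missing $Z_1$ and $Z_2$ respectively. For the second, write
$T=1_ET+(1-1_E)T$ with $E=\{y:d(y,Z_1)\le d(y,Z_2)\}$.

\begin{lemma}\label{swindle}
If $\cI$ is gauged and $Z$ is a nonempty face of $\Delta$, then
$KH_*(\cD_\cI(Z))=0$. Also $K^{\rm top}_*(\cD_\cK(Z))=0$.
\end{lemma}

\begin{proof}
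Let $\cF=\cF^*$ be a finite subset of $\cD_\cI(Z)$. It suffices to show that the
inclusion $\iota$ of the algebra generated by $\cF$ induces zero in $KH$. For
the second assertion use the generated $C^*$-algebra and $K^{\rm top}$; the
argument is the same.

Let $K_1,K_2,\ldots\in\cI$ list the following operators and their adjoints, for
$T\in\cF$ and closed rational balls $E,E'$: the $1_ET1_{E'}$ with
$E\cap E'=\emptyset$, and the $1_ET$ with $E\cap Z=\emptyset$. By (G2) we can
choose inductively finite rank coordinate projections $Q_j\uparrow1$, with
$Q_0=0$, such that for $j\ge1$
\[
|(1-Q_{j+1})TQ_j|\le2^{-j}\quad(T\in\cF),\qquad
|(1-Q_j)K_l|\le2^{-j}\quad(l\le j).
\]
For a basis vector $e$ of $\bH$, let $y(e)$ be its position and $r(e)$ the least
$j$ with $Q_je=e$. Make $\widetilde H=\bigoplus_{j\ge0}\bH$ a module over
$\Delta\times[0,1]$ by placing the $j$-th copy of $e$ at
\[
(y,t)=\big(y(e),\min\{1,j/r(e)\}\big).
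\]
Write $T^\infty=\bigoplus_jT$. We claim that
\begin{equation}\label{two}
1_{\{t<1\}}K_l^\infty\in\cI,\qquad
1_{\{t\le\alpha\}}T^\infty1_{\{t\ge\beta\}}\in\cI
\quad(T\in\cF,\ 0<\alpha<\beta\le1).
\end{equation}
The first operator is $\bigoplus_j(1-Q_j)K_l$. The $j$-th summand of the second
has finite rank, and for large $j$ it is a compression of $(1-Q_{k+1})TQ_k$ with
$k=\lfloor j/\beta\rfloor\ge j$. So (G1) and (G3) prove \eqref{two}.

Fix $z\in Z$ and regard $\widetilde H$ as a $\Delta$-module through
$g(y,t)=(1-t)y+tz$. If $g(y,t)\ne g(y',t')$, then either $t\ne t'$, or $t=t'<1$
and $y\ne y'$. By \eqref{two} and its adjoint, the two points have neighborhoods
$O,O'$ with $1_OT^\infty1_{O'}\in\cI$. If $g(y,t)\notin Z$, then $t<1$, and
$y\notin Z$ by convexity; so $1_OT^\infty\in\cI$ for a neighborhood $O$ of
$(y,t)$. By compactness, $T^\infty$ satisfies on $\widetilde H$ the conditions
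defining $\cD_\cI(Z)$.

The shift $W$ on $\widetilde H$ moves the $j$-th copy of $e$ by at most
$\operatorname{diam}\Delta/r(e)$, and does not move it if $j\ge r(e)$. Its
off-diagonal blocks therefore have finite rank. Take $V\colon\widetilde H\to\bH$
from Lemma~\ref{absorb}. Then $\Sigma(T)=VT^\infty V^*$ defines a homomorphism
from the algebra generated by $\cF$ to $\cD_\cI(Z)$, and it is an orthogonal sum
\[
\Sigma(T)=V_0TV_0^*+V_1\Sigma(T)V_1^* .
\]
Here $V_0$ is the restriction of $V$ to the zeroth summand and
$V_1=VWV^*+1-VV^*$; both are isometries in $\Psi_\cI(\bH)$. By (K1),
$\Sigma_*=\iota_*+\Sigma_*$.
\end{proof}

\begin{prop}\label{compare}
For every subcomplex $Z\subset\Delta$, all the maps
\[
\cD_{\cI_{\nu,1/2}}(Z)\leftarrow\cD_{\cI_{\nu,1}}(Z),\qquad
\cD_{\cM_\nu}(Z)\to\cD_\cK(Z)\to\cD_\cK(Z)\otimes\cK
\]
are $KH$-isomorphisms. The last one is the corner embedding into the
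$C^*$-tensor product.
\end{prop}

\begin{proof}
For $Z=\emptyset$ this follows from (K1)--(K3), since
$\cI_{\nu,1/2}/\cI_{\nu,1}$ has square zero. For a nonempty face all the groups
vanish, by Lemma~\ref{swindle} and (K3). Any other $Z$ is a union $Z_1\cup Z_2$
of two subcomplexes with fewer simplices. By excision, \eqref{MV} gives natural
Mayer--Vietoris sequences, also after tensoring with $\cK$. Induction and the
five lemma finish the proof.
\end{proof}

\subsection{Invariance of the higher indices}

\begin{thm}\label{invariance}
On a finite polyhedron $Y$, the higher index $\ind_\phi(x)$ of an
$\cI_{\nu,1/2}$-cycle depends only on $[\phi]$ and on the class of $x$ in
$\widetilde K_n(Y)$.
\end{thm}

\begin{proof}
Put $\cI=\cI_{\nu,1/2}$. Realize $Y$ as a subcomplex of $\Delta$, and let
$\bH_Y=1_Y\bH$. Given a cycle on $H$, take $V\colon H\to\bH_Y$ from
Lemma~\ref{absorb}. The pseudolocal unitary
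$\left[\begin{smallmatrix}0&V^*\\V&1-VV^*\end{smallmatrix}\right]$ conjugates
$P\oplus0$ to $0\oplus VPV^*$, and $U\oplus1$ to $1\oplus(VUV^*+1-VV^*)$. This
changes neither the higher index nor the $K$-homology class. So it suffices to
compare two cycles $x,x'$ on $\bH_Y$ with the same class.

The algebra $\Psi_\cI(\bH_Y)$ is a corner of $\cD_\cI(Y)$. Let
$\xi\in KH_*(\cD_\cI(Y))$ be the image of $[x]-[x']$. By Paschke
duality~\cite[Ch.~5 and \S8.4]{HR},
$K^{\rm top}_{n+1}(\Psi_\cK(\bH_Y))\cong\widetilde K_n(Y)$. Hence $[x]-[x']$
vanishes in $K^{\rm top}_*(\cD_\cK(Y))$. By (K3) and
Proposition~\ref{compare}, $\xi$ maps to zero in $KH_*(\cD_\cK(Y))$.

Make all of $\bH$ a $Y$-module $\bH'$ by moving each basis vector to a nearest
point of $Y$. For any ideal $\cI'$ one has
$\cD_{\cI'}(Y)\subset\Psi_{\cI'}(\bH')$. Indeed, vectors within $\epsilon$ of
$Y$ move by at most $\epsilon$, and the remaining ones contribute only operators
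in $\cI'$. We thus have cyclic cocycles $\Tr^\nu_{\delta\phi}$ on $\cD_\cI(Y)$
and, by Lemma~\ref{ideals}(3), $\Tr^{\nu^2}_{\delta\phi}$ on $\cD_{\cM_\nu}(Y)$.
They agree on the common subalgebra $\cD_{\cI_{\nu,1}}(Y)$, because there the
diagonal blocks to be traced lie in $\cI_{\nu,2}$ by Lemma~\ref{cyclic}.

By Proposition~\ref{compare}, $\xi$ lifts to
$\xi_1\in KH_*(\cD_{\cI_{\nu,1}}(Y))$. The image of $\xi_1$ in
$KH_*(\cD_{\cM_\nu}(Y))$ is zero, since this group injects into
$KH_*(\cD_\cK(Y))$. By (K4),
\[
\langle\Tr^\nu_{\delta\phi},\xi\rangle
=\langle\Tr^\nu_{\delta\phi},\xi_1\rangle
=\langle\Tr^{\nu^2}_{\delta\phi},\xi_1\rangle=0 .
\]
This says that $\ind_\phi(x)=\ind_\phi(x')$.
\end{proof}

\section{Cohomological formulas and their range of validity}

\subsection{The index formula}

We fix the signs in the isomorphism $\ch\colon K^*(X)\otimes\C\to H^*(X)$ by
requiring that, on a manifold,
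\[
\ch_{2q}(e)=\frac{\tr\big(e(de)^{2q}\big)}{(2\pi i)^q\,q!},\qquad
\ch_{2q-1}(u)=\frac{(q-1)!\,\tr(u^{-1}du)^{2q-1}}{(2\pi i)^q\,(2q-1)!}.
\]
The Chern character of a $\cK$-cycle is the functional on even or odd cohomology
determined by
\[
\langle\ch U,\ch e\rangle=\ind(eUe),\qquad
\langle\ch P,\ch u\rangle=-\ind(PuP).
\]
Set
\[
c_{2q}=\frac1{(2\pi i)^q\,q!},\qquad c_{2q-1}=\frac{q!}{(2\pi i)^q\,(2q)!}.
\]
On a manifold, smooth cocycles are compared with de Rham cohomology through
$\lambda(f_0\otimes\dots\otimes f_n)=f_0\,df_1\cdots df_n$.

\begin{thm}\label{index}
For every $\cI_{\nu,1/2}$-cycle $x$ on a compact metric space $X$ and every
cocycle $\phi\in C^n_\wedge(X)$,
\[
\ind_\phi(x)=c_n\langle\ch x,[\phi]\rangle .
\]
\end{thm}

\begin{proof}
Both sides are natural under continuous maps, and every class in $H^n(X)$ is
pulled back from a finite polyhedron. So let $X=Y$ be a finite polyhedron.

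Every class in $K_*(Y)$ is the push-forward of a twisted Dirac operator on a
closed spin$^c$ manifold~\cite{BHS}. Take its positive spectral projection in
the odd case. In the even case, if the index is zero, take its phase, completed
to a unitary by a finite rank operator. This represents every class in
$\widetilde K_n(Y)$ by an $\cL^1$-cycle. By Theorem~\ref{invariance}, the higher
indices therefore define a natural additive map
\[
\theta\colon H^n(Y;\Z)\to\operatorname{Hom}(\widetilde K_n(Y),\C)
\cong\bigoplus_{j\equiv n\ (2)}\widetilde H^j(Y),
\]
where the isomorphism is given by $\ch$. Evaluate $\theta$ on the finite skeleta
of $K(\Z,n)$, whose complex cohomology is freely generated, as a graded
commutative algebra, by the fundamental class. This gives
$\theta(y)=\sum_{l\ge1}a_ly^l$ with universal constants $a_l$, and
$\theta(2y)=2\theta(y)$ leaves only $a_1$. Thus the theorem holds with $a_1$ in
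place of $c_n$.

To find $a_1$, take the cycle of the Dirac operator of $S^n$. It has
$[x,f]\in\cL^{n+1}$ for smooth $f$ and pairs nontrivially with $H^n(S^n)$.
Connes' character of degree $n$ is the cyclic cocycle
\[
\chi(f_0,\dots,f_n)=\Tr(T_{f_0}\cdots T_{f_n})
\]
for $n=2q$, while for $n=2q-1$, with $\omega(f,g)=T_{fg}-T_fT_g$, it is
\[
\chi(f_0,\dots,f_n)=\Tr\big(\omega(f_0,f_1)\cdots\omega(f_{n-1},f_n)
-\omega(f_n,f_0)\cdots\omega(f_{n-2},f_{n-1})\big).
\]
Extended to matrices, it satisfies $\chi(e,\dots,e)=\ind(eUe)$, respectively
$\chi(u^{-1},u,\dots,u^{-1},u)=\ind(PuP)$~\cite[Part~I]{Co}. By the computation
of the cyclic cohomology of a manifold~\cite[Part~II, Thm.~46]{Co}, there is a
constant $a$ such that $\chi-a\int\lambda$ vanishes on totally antisymmetric
tensors and has periodic class in $\bigoplus_{j<n}H_j(S^n)=H_0(S^n)$. This class
is zero, by parity or because $\ind U=0$. Hence
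\[
\ind(eUe)=a\int\tr\big(e(de)^{n}\big),\qquad
\ind(PuP)=(-1)^{q-1}a\int\tr(u^{-1}du)^{n}.
\]
For a smooth cocycle $\phi$, the number $a\int\lambda(\phi)=\chi(\phi)$ equals
$\Tr T_\phi$ in the even case and $2(-1)^q\Tr T_\phi$ in the odd case. Choosing
$[\phi]=\ch_n(e)$, respectively $\ch_n(u)$, gives $a_1=c_n$.
\end{proof}

Lemma~\ref{cyclic} and Proposition~\ref{identity} show that in the two simplest
cases only the ordinary trace is involved.

\begin{cor}\label{schatten}
Let $\phi\in C^n_\wedge(X)$ be a cocycle. If $x$ is an $\cL^1$-cycle, then
$T_\phi$ is of trace class and $\Tr T_\phi=c_n\langle\ch x,[\phi]\rangle$. If $x$
is an $\cL^2$-cycle and $\cP$ is a finite Borel partition of small enough mesh,
then the operators $1_ET_\phi1_E$, $E\in\cP$, are of trace class and
\[
\sum_{E\in\cP}\Tr(1_ET_\phi1_E)=c_n\langle\ch x,[\phi]\rangle .
\]
\end{cor}

For classical pseudodifferential operators of order zero, the first assertion
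and the Atiyah--Singer theorem give the formulas of~\cite[\S3]{GM}.

\subsection{The admissible ideals}

We use the unnormalized notation
\[
[A_0,\dots,A_n]=\sum_{\pi}\sgn(\pi)A_{\pi(0)}\cdots A_{\pi(n)},
\]
and likewise $f_0\wedge\dots\wedge f_n$ for the signed sum of tensors.

\begin{thm}\label{main}
Let $\cI$ be an operator ideal and let $n\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\diag(k^{-1/2})\notin\cI$.
\item[(b)] For every compact metric space $X$, every $\cI$-cycle $x$ on $X$ of
the parity of $n$, and every cocycle $\phi\in C^n_\wedge(X)$ such that $T_\phi$
is of trace class,
\[
\Tr T_\phi=c_n\langle\ch x,[\phi]\rangle .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). Since $X$ has a countable base, every off-diagonal block of $P$, or
of $U^{\pm1}$, is a compression of one from a fixed countable list. By
Lemma~\ref{ideals}(1), $x$ is an $\cI_{\nu,1/2}$-cycle for some $\nu$. As
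$\Tr^\nu$ equals $\Tr$ on $\cL^1$, Theorem~\ref{index} gives (b). The converse
follows from the next proposition.
\end{proof}

\begin{prop}\label{counter}
For every $n\ge1$ there are a cycle on $[0,1]$, given by an orthogonal
projection or a unitary, and a locally zero $\phi\in C^n_\wedge([0,1])$, such
that the off-diagonal blocks have singular values $O(k^{-1/2})$,
$T_\phi\in\cL^1$, and $\Tr T_\phi\ne0$. With singular values
$O\big((k^{-1}\log k)^{1/2}\big)$, the entries of $\phi$ can be chosen continuous.
\end{prop}

\begin{proof}
Let $K$ be $\ell^2$ of the set of finite binary words $v$, and let $\Pi$ be the
projection onto the empty word. The matrix $\diag(1,-\frac12,-\frac12)$ has zero
diagonal in the Fourier basis of $\C^3$. So it equals $[\mathsf a,\mathsf b]$,
with $\mathsf a$ selfadjoint and diagonal in that basis. For $\varepsilon=0,1$
the triples $\{v,v0,v1\}$ with $|v|\equiv\varepsilon\pmod2$ are disjoint. Over
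these triples form the direct sums of the $\mathsf a$, and of the
$2^{-|v|}\mathsf b$. The two resulting commutators add up to $\Pi$, by
telescoping. Writing $\mathsf b$ as a combination of four positive matrices, we
obtain
\begin{equation}\label{flux}
\Pi=\sum_{\alpha=1}^8z_\alpha[A_\alpha,B_\alpha],\qquad z_\alpha\in\C .
\end{equation}
Here $A_\alpha=A_\alpha^*$ and $B_\alpha\ge0$ are block diagonal for the triples
of a parity $\varepsilon(\alpha)$, the operator $A_\alpha$ depends only on
$\varepsilon(\alpha)$, and $B_\alpha$ has singular values $O(1/k)$.

For the first assertion let $w_\alpha=1$. For the second let $w_\alpha$ be the
scalar $(1+|v|)^{-1/(n+1)}$ on each of these triples, and $1$ on the empty word
if it is not covered. Then $w_\alpha$ commutes with $A_\alpha$ and $B_\alpha$,
and $w_\alpha^{-n-1}B_\alpha$ has singular values $O(1/k)$, respectively
$O(k^{-1}\log k)$.

\smallskip\noindent\emph{The odd case.}
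On $K\otimes\C^{n+1}$, with matrix units indexed modulo $n+1$, put
\begin{gather*}
D_0^{\alpha l}=w_\alpha^{-n}B_\alpha\otimes e_{l,l+1},\qquad
D_1^{\alpha l}=w_\alpha A_\alpha\otimes e_{l+1,l+2},\\
D_j^{\alpha l}=w_\alpha\otimes e_{l+j,l+j+1}\quad(2\le j\le n).
\end{gather*}
Only cyclic rotations contribute to $[D_0^{\alpha l},\dots,D_n^{\alpha l}]$. The
one starting at $j$ has sign $(-1)^j$. Its first tensor factor is
$A_\alpha B_\alpha$ if $j=1$, and $B_\alpha A_\alpha$ otherwise. By \eqref{flux},
\[
\sum_{\alpha,l}z_\alpha[D_0^{\alpha l},\dots,D_n^{\alpha l}]=-\Pi\otimes1 .
\]

We realize the $D$'s as operators $T_f$. For $j\ge1$, diagonalize the real and
imaginary parts of $D_j^{\alpha l}$, and place $c$ times each rank one
eigenprojection at its own point of a single sequence in $(0,\frac13)$ tending
to $0$. Write each $D_0^{\alpha l}$ as a combination of four positive operators
in the ideal it generates, and place $c$ times each of them at its own point of
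$(\frac23,1)$. For small $c>0$ the total is at most $1$; place the remainder
at $0$. By Naimark's dilation theorem this positive operator valued measure is
$E\mapsto P1_EP$, for an orthogonal projection $P$ on a $[0,1]$-module.

Of two disjoint closed sets one, say $E$, omits $0$. Then $P1_EP$ lies in the
ideal generated by the $D_0^{\alpha l}$, which gives the required decay for
$P1_E$. Moreover $D_j^{\alpha l}=T_{f}$ for a bounded Borel
$f=f_j^{\alpha l}$, supported in $[\frac23,1]$ if $j=0$ and in $[0,\frac13]$ if
$j\ge1$. In the weighted case the eigenvalues tend to $0$, so $f$ can be taken
continuous. The cochain
$\phi=\sum z_\alpha f_0^{\alpha l}\wedge\dots\wedge f_n^{\alpha l}$ is locally
zero, and $T_\phi=-\Pi\otimes1$.

\smallskip\noindent\emph{The even case.}
On $\C^n$ let $G_j=e_{j,j+1}+e_{j+1,j}$ for $1\le j<n$. Those with indices of
equal parity commute. The matrix $R=[G_1,\dots,G_{n-1}]$ has $(1,n)$ entry $1$
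and satisfies $R^*=\pm R$. So $R\xi=\varrho\xi$ for a unit vector $\xi$ and some
$\varrho\ne0$. Let $H_-=K$ and $H_+=\bigoplus_\alpha K\otimes\C^n$. Define,
extending by zero to $H=H_-\oplus H_+$,
\begin{gather*}
D_0^\alpha=w_\alpha A_\alpha,\quad D_n^\alpha=w_\alpha\quad\text{on }H_-,\\
D_j^\alpha=w_\alpha\otimes G_j\quad\text{on the summand $\alpha$ of }H_+
\quad(0<j<n).
\end{gather*}
Let $C\colon H_+\to H_-$ be $(w_\alpha^{-n-1}B_\alpha)^{1/2}\otimes\xi^*$ on the
summand $\alpha$. Put $L=C-C^*\in\cL^3$ and $U=e^{tL}$.

For $\varepsilon=0,1$, the $D_j^\alpha$ with
$j+\varepsilon(\alpha)\equiv\varepsilon$ form a commuting family
$\cF_\varepsilon$. It is diagonal in an orthonormal basis adapted to
$H_-\oplus H_+$. Place the vectors of the two bases at distinct points: those of
$H_-$ along a sequence in $(0,\frac13)$ tending to $0$, and those of $H_+$ along
a sequence in $(\frac23,1)$ tending to $1$. This gives two module structures
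$H_0,H_1$ on $H$. Up to finite rank, every off-diagonal block of
$U\colon H_0\to H_1$ is a compression of a block of $U-1$ between $H_-$ and
$H_+$, so it has the required decay.

Each $D\in\cF_0$ equals $T_f$ for a function $f$ acting as $D$ on $H_0$ and as
$0$ on $H_1$. Similarly $U^{-1}DU=T_f$ for $D\in\cF_1$. The resulting functions
$f_j^\alpha$ can be taken supported in $[0,\frac13]$ for $j=0,n$ and in
$[\frac23,1]$ otherwise, and continuous in the weighted case. Thus
$\phi=\sum z_\alpha f_0^\alpha\wedge\dots\wedge f_n^\alpha$ is locally zero.

In $[T_{f_0^\alpha},\dots,T_{f_n^\alpha}]$ only the words alternating between the
two families survive. They begin and end with even indices, and have $U^{\pm1}$
between consecutive $D$'s. If $D_0^\alpha$ or $D_n^\alpha$ is not at an end, the
word passes at least three times between $H_-$ and $H_+$, and has trace norm
$O(t^3)$. In the other words, with the same error, replace the two crossing
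factors $U^{\pm1}$ by $\pm tL$ and all the remaining ones by $1$. Since
\[
C[D_1^\alpha,\dots,D_{n-1}^\alpha]C^*=\varrho\,w_\alpha^{-2}B_\alpha ,
\]
these words add up to $t^2\varrho[A_\alpha,B_\alpha]$. By \eqref{flux},
$\|T_\phi-t^2\varrho\,\Pi\|_1=O(t^3)$. Any small $t\ne0$ will do.
\end{proof}

\subsection{The Helton--Howe formula}\label{sec-top}

Let $M$ be a closed smooth manifold of dimension $m$. In degrees close to $m$
the cocycle condition can be weakened to $d\lambda(\phi)=0$, which is automatic
for $n\ge m$. Summability now takes the place of the off-diagonal hypothesis.

\begin{thm}\label{top}
Let $n\ge\max\{1,m-1\}$ and $p=n+2$. Let $x$ be a $\cK$-cycle on $M$ of the
parity of $n$, with $[x,f]\in\cL^p$ for all $f\in C^\infty(M)$. Let
$\phi\in C^n_\wedge(M)$ have smooth entries and satisfy $d\lambda(\phi)=0$.
\begin{enumerate}
\item If $[[x,f],g]\in\cL^{p/2}$ for all smooth $f,g$, then $T_\phi\in\cL^1$.
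\item Whenever $T_\phi\in\cL^1$, one has
$\Tr T_\phi=c_n\langle\ch x,[\lambda(\phi)]\rangle$.
\end{enumerate}
\end{thm}

\begin{proof}
In the odd case put $F=2P-1$, $\gamma=1$ and $Q=P$. In the even case put
$F=\left[\begin{smallmatrix}0&U^{-1}\\U&0\end{smallmatrix}\right]$,
$\gamma=\diag(1,-1)$ and $Q=\gamma F$. The hypotheses on $x$ pass to $F$. Let
$\cA=C^\infty(M)$, and let
$\bar C_k=\cA\widehat\otimes(\cA/\C)^{\widehat\otimes k}$ be the normalized
Hochschild chains. By the closed graph theorem,
\[
\pi(a_0\otimes\dots\otimes a_k)=a_0[F,a_1]\cdots[F,a_k]
\]
is continuous from $\bar C_k$ to $\cL^{p/k}$ for $1\le k\le p$. For
$\omega\in\bar C_k$ the Leibniz rule gives
$\pi(b(\omega\otimes a))=(-1)^k[\pi(\omega),a]$.

In the odd case $P[F,f][F,g]=4(T_fT_g-T_{fg})$, and in the even case
$F[F,f]=T_f\oplus(-UT_fU^{-1})$. Consequently
\begin{equation}\label{Q}
Q\pi(1\otimes\phi)=
\begin{cases}
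2^{n+1}T_\phi,&n\text{ odd},\\
(-1)^{n/2}\big(T_\phi\oplus UT_\phi U^{-1}\big),&n\text{ even}.
\end{cases}
\end{equation}

The maps $\lambda/k!$ form a quasi-isomorphism from $(\bar C_\bullet,b,B)$ to
$(\Omega^\bullet(M),0,d)$~\cite{Co,Te}. Antisymmetry gives $b\phi=0$ and
$B\phi=(n+1)\,1\otimes\phi$. So $1\otimes\phi$ is a Hochschild cycle with
$\lambda(1\otimes\phi)=d\lambda(\phi)=0$, and hence $1\otimes\phi=b\eta$ for some
$\eta\in\bar C_{n+2}$. Write $\eta=\sum_jt_j\,\omega_j\otimes a_j$ with
$\sum|t_j|<\infty$ and bounded sequences $\omega_j\in\bar C_{n+1}$, $a_j\in\cA$.
Then
\begin{equation}\label{comm}
\pi(1\otimes\phi)=(-1)^{n+1}\sum_jt_j[\pi(\omega_j),a_j].
\end{equation}

(1) For an elementary tensor $\omega$, the commutator $[\pi(\omega),a]$ is a sum
of products containing $n$ commutators and one double commutator. Since
$n/p+2/p=1$, H\"older's inequality and the closed graph theorem show that
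$(\omega,a)\mapsto[\pi(\omega),a]$ is continuous into $\cL^1$. Now use
\eqref{comm} and \eqref{Q}.

(2) By \eqref{comm},
\begin{equation}\label{split}
(-1)^{n+1}Q\pi(1\otimes\phi)
=\sum_jt_j[Q\pi(\omega_j),a_j]-\sum_jt_j[Q,a_j]\pi(\omega_j).
\end{equation}
The second series converges in $\cL^1$. So the sum $S$ of the first is of trace
class. We show that $\Tr S=0$.

Take a dense sequence of vectors $\xi_l$, and partition $M$ into
$O(\epsilon^{-m})$ Borel sets $E$ of diameter at most $\epsilon$. The projection
$h$ onto the span of the $1_E\xi_l$, $l\le k$, has rank $O(k\epsilon^{-m})$ and
commutes with every $1_E$. Therefore
\[
\|[h,a]\|_p\le\mathrm{const}\cdot k^{1/p}\epsilon^{1-m/p}\|a\|_{C^1}.
\]
Since $p>m$, taking $\epsilon$ small in terms of $k$ yields finite rank
projections $h_k$, tending strongly to $1$, with $\sup_j\|[h_k,a_j]\|_p\to0$.
The $\pi(\omega_j)$ are bounded in $\cL^{p/(p-1)}$, so
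\[
\Tr S=\lim_k\Tr(h_kS)
=\lim_k\sum_jt_j\Tr\big([a_j,h_k]Q\pi(\omega_j)\big)=0 .
\]

Now $[Q,a]$ equals $\frac12[F,a]$, respectively $\gamma[F,a]$. By \eqref{Q} and
\eqref{split}, $\Tr T_\phi$ is thus a multiple, depending only on $n$, of
$\Tr(\gamma\pi(\eta))$. The functional $\Tr(\gamma\pi(\cdot))$ on
$\bar C_{n+2}$ is, up to normalization, Connes' character of degree $n+2$, whose
pairing with $K$-theory is the index~\cite[Part~I]{Co}. As $n+2>m$, the group
$HC_{n+2}(\cA)$ is $\bigoplus_{j\equiv n\,(2)}H^j(M)$, and it is spanned by Chern
characters. On each summand the functional therefore equals $\ch x$ times a
constant depending only on $j$ and $n$. The chain $\phi-(n+1)\eta$ is a cycle of
degree $n+2$ of the $(b,B)$-complex, with class $[\lambda(\phi)]/n!$. We conclude
that $\Tr T_\phi=c\,\langle\ch x,[\lambda(\phi)]\rangle$, with $c$ depending only
on $n$. Theorem~\ref{index} for the Dirac operator of $S^n$ gives $c=c_n$.
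\end{proof}

\begin{cor}\label{HH}
Let $M$ be a closed, connected, oriented manifold of dimension $m\ge1$. Let $x$
be a $\cK$-cycle of the parity of $m$ such that
\[
[x,f]\in\cL^{p},\qquad[[x,f],g]\in\cL^{p/2}\qquad(f,g\in C^\infty(M)),
\]
with $p=m+2$. Let $\kappa[M]$ be the top component of $\ch x$. Then for all
$f_0,\dots,f_m\in C^\infty(M)$ the operator $[T_{f_0},\dots,T_{f_m}]$ is of trace
class, and
\[
\Tr[T_{f_0},\dots,T_{f_m}]=\kappa\,(m+1)!\,c_m\int_Mf_0\,df_1\cdots df_m .
\]
For every $p>m+2$ the trace class assertion fails, even for cycles whose
off-diagonal blocks have finite rank.
\end{cor}

\begin{proof}
For the formula, apply Theorem~\ref{top} to $\phi=f_0\wedge\dots\wedge f_m$.

For the last assertion work in a chart with coordinates $y$, and let
$f_0=|y|^2$ and $f_j=y_j$ on the closed unit ball. Take the points $v_0=0$,
$v_j=e_j$ for $1\le j\le m$, and $v_{m+1}=-e_1$. The functions
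$1,f_0,\dots,f_m$ are linearly independent on these points, so
\[
J=\det\big(f_l(v_{j+1})-f_l(v_j)\big)_{0\le j,l\le m}\ne0 .
\]
Let $\C^{m+2}$ be the module with one basis vector at each $v_j$. Let $L$ be the
real skew-symmetric tridiagonal matrix with $L_{j,j+1}=1$, and let $P_0$ be the
projection onto the even indices. Take $U=e^{tL}$, or $P=e^{-tL}P_0e^{tL}$. By
\eqref{Q}, the $(0,m+1)$ entry of $T_\phi$ is $\pm t^{m+1}J+O(t^{m+2})$. Fix a
small $t$ for which it is nonzero.

Replace the $v_j$ by $\epsilon v_j$. Commutators with smooth functions are then
$O(\epsilon)$, double commutators are $O(\epsilon^2)$, and $T_\phi$ is multiplied
by exactly $\epsilon^{m+2}$. The direct sum over $\epsilon=k^{-1/(m+2)}$,
$k\ge1$, satisfies the hypotheses for all $p>m+2$ and has finite rank
off-diagonal blocks. For this sum $T_\phi\notin\cL^1$.
\end{proof}

\begin{remark}
Corollary~\ref{HH} applies to the Szeg\H{o} projection of a smooth strongly
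pseudoconvex boundary of dimension $m$. Its commutators and double commutators
have orders $-1$ and $-2$ in the Heisenberg calculus~\cite{BG}, so they lie in
$\cL^r$ and $\cL^{r/2}$ for every $r>m+1$. This includes the original formula
of~\cite{HH} on the sphere. We do not know whether $n+2$ is also the largest
exponent in the conditional statement Theorem~\ref{top}(2).
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHS} P. Baum, N. Higson and T. Schick, \emph{On the equivalence of
geometric and analytic $K$-homology}, Pure Appl. Math. Q. \textbf{3} (2007).

\bibitem{BG} R. Beals and P. Greiner, \emph{Calculus on Heisenberg manifolds},
Ann. of Math. Stud. 119, Princeton, 1988.

\bibitem{Bu} U. Bunke, \emph{Transgressions and Chern characters in coarse
homotopy theory}, arXiv:2512.16749.

\bibitem{Co} A. Connes, \emph{Non-commutative differential geometry},
Publ. Math. IH\'ES \textbf{62} (1985).

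\bibitem{CM} A. Connes and H. Moscovici, \emph{Cyclic cohomology, the Novikov
conjecture and hyperbolic groups}, Topology \textbf{29} (1990).

\bibitem{CST} A. Connes, D. Sullivan and N. Teleman, \emph{Quasiconformal
mappings, operators on Hilbert space, and local formulae for characteristic
classes}, Topology \textbf{33} (1994).

\bibitem{Cor} G. Corti\~nas, \emph{Algebraic v. topological $K$-theory: a
friendly match}, Lecture Notes in Math. 2008, Springer, 2011; arXiv:0903.3983.

\bibitem{CT} G. Corti\~nas and A. Thom, \emph{Comparison between algebraic and
topological $K$-theory of locally convex algebras}, Adv. Math. \textbf{218}
(2008).

\bibitem{DFWW} K. Dykema, T. Figiel, G. Weiss and M. Wodzicki, \emph{Commutator
structure of operator ideals}, Adv. Math. \textbf{185} (2004).

\bibitem{EL} A. Engel and M. Ludewig, \emph{Transgressing the algebraic coarse
character map}, arXiv:2507.10816.

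\bibitem{GM} A. Gorokhovsky and H. Moscovici, \emph{Index pairing with
Alexander--Spanier cocycles}, arXiv:1803.04443.

\bibitem{HH} J. W. Helton and R. Howe, \emph{Traces of commutators of integral
operators}, Acta Math. \textbf{135} (1975).

\bibitem{HR} N. Higson and J. Roe, \emph{Analytic $K$-homology}, Oxford
University Press, 2000.

\bibitem{LT} M. Ludewig and G. C. Thiang, \emph{Large-scale quantization of
trace I: Finite propagation operators}, arXiv:2506.10957.

\bibitem{MW} H. Moscovici and F. Wu, \emph{Localization of topological
Pontryagin classes via finite propagation speed}, Geom. Funct. Anal. \textbf{4}
(1994).

\bibitem{PW} E. Pedersen and C. Weibel, \emph{$K$-theory homology of spaces},
Lecture Notes in Math. 1370, Springer, 1989.

\bibitem{Roe} J. Roe, \emph{Coarse cohomology and index theory on complete
Riemannian manifolds}, Mem. Amer. Math. Soc. \textbf{104} (1993), no.~497.

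\bibitem{Ros} J. Rosenberg, \emph{Comparison between algebraic and topological
$K$-theory for Banach algebras and $C^*$-algebras}, Handbook of $K$-theory,
Springer, 2005.

\bibitem{SW} A. Suslin and M. Wodzicki, \emph{Excision in algebraic $K$-theory},
Ann. of Math. \textbf{136} (1992).

\bibitem{TWZ} X. Tang, Y. Wang and D. Zheng, \emph{Helton--Howe trace,
Connes--Chern character and quantization}, arXiv:2204.04337.

\bibitem{Te} N. Teleman, \emph{Microlocalisation de l'homologie de Hochschild},
C. R. Acad. Sci. Paris S\'er. I \textbf{326} (1998).

\bibitem{Vo} D. Voiculescu, \emph{Some results on norm-ideal perturbations of
Hilbert space operators}, J. Operator Theory \textbf{2} (1979).

\bibitem{We} C. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math.
\textbf{83} (1989).

\end{thebibliography}

\end{document}
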